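\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Exact Number of Landau Gap Minima at an Abrupt Edge}\\[6pt]
{\large\bf and Ruijsenaars--Schneider Motion of the Landau Branches.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf abstract}
\end{center}

The edge spectrum of a two dimensional electron gas in a magnetic field is
studied for a rectangular step of arbitrary height. It is proved that the gap
between the $n^{th}$ and $(n-1)^{th}$ Landau branches is smaller than
$\hbar\omega_c$ in exactly $n$ intervals, whose finite ends are edge plateaus.
In each interval the gap has exactly one stationary point. This point is a
nondegenerate minimum with an explicit lower bound on its curvature. Three
branches never fit within $\hbar\omega_c$. The count of the minima rests on an
exact structure: with the orbit center as time, the branches obey the
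equations of motion of the rational Ruijsenaars--Schneider system. The number
and the shape of the plateaus are also examined for an arbitrary monotonic
edge. Consequences for magnetooptics and the effect of smoothing the step are
derived.

\vspace{10pt}
\noindent PACS numbers: 73.20 At, 73.20 Dx, 73.40 Hm.

\section{Introduction}

Transport in the quantum Hall regime is commonly described in terms of Landau
levels which bend upwards near the boundary of the sample \cite{Ha}. At a
smooth boundary they bend in parallel and keep the spacing $\hbar\omega_c$. At
an infinite wall they rise steadily and move apart \cite{MDS}.

A sharp interface between two semiconductors belongs to neither class.
Barto\v{s} and Rosenstein \cite{BR} modelled it by a rectangular step of finite
height $V$ and found two effects. The $n^{th}$ branch has $n$ flat portions,
the edge plateaus, and it comes close to the branch below it $n$ times. They
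expressed the slope of a branch through the wave function at the step, so the
explanation of the plateaus by nodes is theirs. For the gap reduction, the
evidence in the available text of \cite{BR} is first order perturbation theory
and numerical solutions at $V=\hbar\omega_c$ and $V=5\hbar\omega_c$.

Later exact work has addressed other aspects of such edges. For any bounded
monotonic barrier, Bruneau, Miranda and Raikov \cite{BMR} established the
monotonicity of the branches, their limits, and the rate of approach to the
upper limit. Branches at a step of the magnetic field were analyzed in
\cite{HPRS}. Nasuda and Sawado \cite{NS} solved the oscillator with a step at
its center, which is a single point of the dispersion relation. They found
equidistant levels above the barrier when $V$ is an even multiple of
$\hbar\omega_c$. To our knowledge, the number of close approaches of two
branches has not been determined beyond perturbation theory.

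Here this number is determined for every $n$ and every $V$. We show that each
stationary point of a gap smaller than $\hbar\omega_c$ is a nondegenerate
minimum. A strategy of this kind is familiar for a single branch at a Neumann
wall \cite{DH}. For a gap it meets a difficulty: the repulsion of the two
branches competes with the push of all the others, and perturbation theory
gives no definite sign. We resolve it by showing that the branches obey a closed
system of differential equations, that of Ruijsenaars and Schneider \cite{RS},
supplemented by two sum rules. The general idea of treating levels as
interacting particles is due to Pechukas and Yukawa \cite{PY}.

Section 2 contains the statements valid for any monotonic edge. In section 3
the result for the step is stated and then proved. Its consequences for optical
absorption are given in section 4, and section 5 shows what survives when the
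step is rounded. The electrons are noninteracting throughout.

\section{General properties of a monotonic edge.}

Energies are measured in $\hbar\omega_c$ and lengths in the magnetic length.
Let the edge potential $W(\xi)$ be bounded, nondecreasing and not constant. In
the Landau gauge a state is labelled by its orbit center $X$. With $x=\xi-X$,
\begin{equation}
-\tfrac12\phi_n''+U\phi_n=E_n(X)\phi_n,\qquad U=\tfrac12x^2+W(x+X),
\qquad n=0,1,\dots
\label{schr}
\end{equation}
We take $\phi_n$ real, normalized and positive far to the left. The following
standard facts will be used. The levels are simple, and $\phi_n$ is
continuously differentiable with Gaussian decay. It has $n$ simple nodes, and
the nodes of consecutive functions strictly interlace. The Hamiltonian at fixed
$\xi$ is an analytic family in $X$, so that $E_n$ and $\phi_n$ are analytic in
$X$ \cite{Kato}. Finally (\cite{BMR}, Proposition 2.1),
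\begin{equation}
E_n(X)\to n+\tfrac12+W(\pm\infty)\qquad\mbox{as } X\to\pm\infty .
\label{lim}
\end{equation}
A dot denotes $\partial/\partial X$ at fixed $\xi$, and $v_n=\dot E_n$. A
{\it plateau} is a point at which $v_n=0$.

Put
$$
d_{kn}=E_k-E_n,\qquad x_{kn}=\int x\phi_k\phi_n\,dx,\qquad
\mu_{kn}=\int\phi_k\phi_n\,dW .
$$
The commutator of the Hamiltonian with $x$ gives
\begin{equation}
\int\phi_k\phi_n'\,dx=-d_{kn}x_{kn}.
\label{mom}
\end{equation}
By eq.(\ref{schr}), we have the identity of measures
\begin{equation}
d\left[\phi_k'\phi_n'-(2U-E_k-E_n)\phi_k\phi_n\right]
=d_{kn}(\phi_k'\phi_n-\phi_k\phi_n')\,dx-2\phi_k\phi_n\,dU .
\label{loc}
\end{equation}
Integrating it over the line and using eq.(\ref{mom}), we obtain
\begin{equation}
(d_{kn}^2-1)\,x_{kn}=\mu_{kn}.
\label{force}
\end{equation}
The diagonal case, combined with the Hellmann--Feynman theorem, is the known
formula $v_n=-x_{nn}=\mu_{nn}\ge0$ (compare \cite{BR}).

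Let $s\le\infty$ be the number of points in the support of $dW$. A finite $s$
means a staircase with $s$ steps. The plateaus have three general properties.

\medskip\noindent
(a) {\it The branch $E_n$ has at most $n-s+1$ plateaus, and none if $s>n$. For
a single step it has exactly $n$. Thus, for $n\ge1$, the single step is the
only monotonic edge with $n$ plateaus.}

\smallskip\noindent
(b) {\it Every plateau $X_*$ is a cubic inflection. If the steps have heights
$V_i$ and lie at $x=x_i$ when $X=X_*$, then}
\begin{equation}
E_n(X)=E_n(X_*)+\tfrac13\sum_iV_i\,\phi_n'(x_i)^2\,(X-X_*)^3
+O\big((X-X_*)^4\big).
\label{cubic}
\end{equation}

\noindent
(c) {\it At a plateau of $E_n$, one has $E_{n\pm1}=E_n\pm1$.}

\medskip
To prove (a), we follow the nodes. Differentiation of eq.(\ref{schr}) in $X$
gives $(\phi_n\dot\phi_n'-\phi_n'\dot\phi_n)'=2(x_{nn}-x)\phi_n^2$. A node at
$x=z$ therefore moves relative to the edge with the velocity
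\begin{equation}
\frac{d(z+X)}{dX}=-\frac{\dot\phi_n(z)}{\phi_n'(z)}
=\frac{2}{\phi_n'(z)^2}\int_{-\infty}^z(x_{nn}-x)\phi_n^2\,dx>0 .
\label{node}
\end{equation}
The integral is positive because, as a function of $z$, it rises from zero
until $z=x_{nn}$ and then falls back to zero. There are no nodes beyond the
outermost turning points, so $z$ is bounded uniformly in $X$. Hence each node
passes each point $\xi$ exactly once, from left to right.

Since $v_n=\mu_{nn}$, a plateau occurs precisely when all the points of the
support of $dW$ are nodes. The leftmost step is then one of the first $n-s+1$
nodes, and each of these possibilities occurs at most once. For $s=1$ each of
them does occur. This proves (a).

At a plateau $x_{nn}=0$ and $\phi_n^2\,dW=0$. Eq.(\ref{loc}) with $k=n$ then
gives $\phi_n'(z)^2=-2\int_{-\infty}^zx\phi_n^2\,dx$, so the velocity
(\ref{node}) equals one. To first order, the wave function at the $i^{th}$
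step is thus $-\phi_n'(x_i)(X-X_*)$. Inserting this into $v_n=\mu_{nn}$ proves
(b). In particular, the density of states diverges as
$|E-E_n(X_*)|^{-2/3}$.

For (c), apply the oscillator ladder operators:
$f_\pm=x\phi_n\mp\phi_n'$. Between the steps, $f_\pm$ solves eq.(\ref{schr})
with the energy $E_n\pm1$. At a plateau $\phi_n''=2(U-E_n)\phi_n$ is
continuous across the steps, so $f_\pm$ also satisfies the matching conditions.
To identify these solutions we count their nodes, using
\begin{equation}
\big(e^{\mp x^2/2}\phi_n\big)'=\mp e^{\mp x^2/2}f_\pm,\qquad
\big(e^{\pm x^2/2}f_\pm\big)'=\pm(2E_n-2W\pm1)\,e^{\pm x^2/2}\phi_n .
\label{rolle}
\end{equation}
The part of $\phi_n$ to the right of the last step, continued by zero, is a
trial function for the pure oscillator. Hence $E_n-W(+\infty)>\frac12$, both
factors $2E_n-2W\pm1$ are positive, and $f_\pm\not\equiv0$.

The function $e^{-x^2/2}\phi_n$ vanishes at $n$ points and at $\pm\infty$, so
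$f_+$ has at least $n+1$ nodes. Between two nodes of $f_+$ lies a node of
$\phi_n$, so there are exactly $n+1$. Similarly, a node of $f_-$ lies between
any two nodes of $\phi_n$, so $f_-$ has at least $n-1$. Since
$e^{-x^2/2}f_-$ vanishes at $\pm\infty$, it has at most $n-1$. Therefore
$f_\pm\propto\phi_{n\pm1}$, which proves (c).

\section{The rectangular step.}

From now on $W(\xi)=V\theta(\xi)$ with $V>0$. The step lies at $x=a$, where
$$
a=-X,\qquad \mu_{kn}=V\phi_k(a)\phi_n(a),\qquad v_n=V\phi_n(a)^2 .
$$
The gaps are denoted by $g_n=E_n-E_{n-1}$, $n\ge1$.

\subsection{A low barrier.}

Perturbation theory indicates what to expect. In terms of the normalized
Hermite functions $h_n$,
$$
g_n(X)=1-\frac{V}{\sqrt{2n}}\,h_{n-1}(X)h_n(X)+O(V^2).
$$
The correction vanishes at the $2n-1$ zeros of $h_{n-1}h_n$, which are the
plateaus of the two branches in this approximation. Its minima are the
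solutions of $h_n/h_{n-1}=1$. This ratio increases from $-\infty$ to $+\infty$
in each of the $n$ intervals into which its poles divide the line, so there
are $n$ minima. We shall see that this pattern is exact at any height.

\subsection{Spectrum.}

The main result is the following. {\it For every $V>0$ and every $n\ge1$:}

\medskip\noindent
(i) {\it Alternation.} The plateaus $X_{n,1}<\dots<X_{n,n}$ of $E_n$
interlace with those of $E_{n-1}$:
$$
X_{n,1}<X_{n-1,1}<X_{n,2}<\dots<X_{n-1,n-1}<X_{n,n}.
$$
One has $g_n=1$ exactly at these $2n-1$ points, and $g_n<1$ exactly in the $n$
intervals
$$
I_j=(X_{n,j},X_{n-1,j}),\qquad j=1,\dots,n,\qquad X_{n-1,n}\equiv+\infty .
$$

\noindent
(ii) {\it No triple approach.} $E_{n+1}(X)-E_{n-1}(X)>1$ for all $X$.

\medskip\noindent
(iii) {\it Exactly $n$ gap minima below $\hbar\omega_c$.} The gap $g_n$ has
exactly one stationary point in each $I_j$. If $g$ is the gap and $v>0$ the
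common slope of the two branches at that point, then
\begin{equation}
\ddot g_n>4v^2\,\frac{(1-g)(2+g)}{g\,(2-g)}>0 .
\label{main}
\end{equation}

\noindent
(iv) {\it Depth.} For fixed $n$ and sufficiently large $V$, each of these $n$
minima is at most $\exp(-V+C_n\sqrt V)$, where $C_n$ depends only on $n$.

\medskip
For small $g$ the bound (\ref{main}) approaches $4v^2/g$. This is the
curvature of the two-level hyperbola formed by a flat branch and a branch of
slope $2v$.

\subsection{Why do plateaus and gap reductions alternate?}

The interlacing of the plateaus follows from that of the nodes and from
eq.(\ref{node}). For large negative $X$ all the nodes of $\phi_{n-1}\phi_n$
lie to the left of the step. As $X$ grows they cross it one at a time,
beginning with the rightmost node of $\phi_n$. Consequently
$\phi_{n-1}(a)\phi_n(a)$ starts negative, changes sign at each plateau, and is
positive exactly in the intervals $I_j$. We record that
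\begin{equation}
\begin{array}{l}
\mbox{in $I_j$, both $\phi_{n-1}$ and $\phi_n$ have $n-j$ nodes in $x<a$,}\\
\mbox{while in $x>a$ they have $j-1$ and $j$ nodes, respectively.}
\end{array}
\label{count}
\end{equation}

Next we need the sign of $x_{n-1,n}$. Let
$$
w(x)=\int_{-\infty}^x\phi_{n-1}\phi_n\,dy
=\frac{\phi_{n-1}'\phi_n-\phi_{n-1}\phi_n'}{2g_n}.
$$
The stationary points of $w$ are the nodes of the two functions. At the
$i^{th}$ node of $\phi_{n-1}$, both $\phi_{n-1}'$ and $\phi_n$ have the sign
$(-1)^i$. At the $i^{th}$ node of $\phi_n$, the signs of $\phi_n'$ and
$\phi_{n-1}$ are opposite. So $w>0$ at all its stationary points. Since
$w(\pm\infty)=0$, it is positive everywhere, and
$x_{n-1,n}=-\int w\,dx<0$. Eq.(\ref{force}) now reads
$$
(1-g_n^2)\int w\,dx=V\phi_{n-1}(a)\phi_n(a),
$$
which proves (i).

Suppose that $E_{n+1}-E_{n-1}=1$ at some $X$. By eq.(\ref{force}), one of these
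two branches is then at a plateau. Property (c) makes $E_n$ coincide with the
other one, which is impossible since the levels are simple. The difference is
continuous and tends to $2$ at infinity by eq.(\ref{lim}). This proves (ii).

\subsection{Equations of motion of the branches.}

A shift of $X$ by $t$ adds $-tx+t^2/2$ to the Hamiltonian. Second order
perturbation theory and the Thomas--Reiche--Kuhn sum rule
$2\sum_kd_{kn}x_{kn}^2=1$ give
$$
\ddot E_n=1-2\sum_{k\ne n}\frac{x_{kn}^2}{d_{kn}}
=2\sum_{k\ne n}\frac{(d_{kn}^2-1)\,x_{kn}^2}{d_{kn}} .
$$
For a single step the matrix $\mu$ has rank one, so that eq.(\ref{force})
implies
\begin{equation}
(d_{kn}^2-1)^2\,x_{kn}^2=v_kv_n .
\label{dip}
\end{equation}
The wave functions can thus be eliminated. Wherever $v_n\ne0$,
\begin{equation}
\ddot E_n=\sum_{k\ne n}
\frac{2\,\dot E_n\dot E_k}{(E_k-E_n)\left[(E_k-E_n)^2-1\right]} .
\label{rs}
\end{equation}
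{\it Here and in all the sums over $k$ in this section, terms with $v_k=0$ are
omitted.} By eq.(\ref{dip}) they contribute nothing to $\ddot E_n$, and in the
remaining terms $d_{kn}\ne\pm1$.

Eqs.(\ref{rs}) are the equations of motion of the rational
Ruijsenaars--Schneider system \cite{RS}, here with infinitely many particles.
The coupling constant is the cyclotron energy. The barrier height enters only
through the initial data. (For finite matrices, a rank one commutator is the
standard source of systems of this family \cite{KKS}.)

We shall need two sum rules. Let $m_n=\phi_n'(a)/\phi_n(a)$. The functions
$f_\pm=x\phi_n\mp\phi_n'$ are continuous, piecewise smooth and rapidly
decreasing, so they belong to the form domain of the Hamiltonian. Their
expansions in the $\phi_k$ therefore converge in the Sobolev space $H^1$, and
hence pointwise. By eqs.(\ref{mom}) and (\ref{force}) the coefficients are
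\begin{equation}
\int\phi_kf_\pm\,dx=(1\pm d_{kn})x_{kn}=\pm\frac{\mu_{kn}}{d_{kn}\mp1}
\qquad(d_{kn}\ne\pm1).
\label{coef}
\end{equation}
We evaluate the expansions at $x=a$, where the terms with $v_k=0$ drop out, and
divide by $\phi_n(a)$:
\begin{equation}
\sum_k\frac{v_k}{E_k-E_n-1}=a-m_n,\qquad
\sum_k\frac{v_k}{E_k-E_n+1}=-a-m_n .
\label{sum}
\end{equation}
The terms $k=n$ are included. The series converge absolutely, since only
finitely many terms are negative. Using
$\frac{2}{d(d^2-1)}=\frac1{d-1}+\frac1{d+1}-\frac2d$, we can now write
eq.(\ref{rs}) as
\begin{equation}
\frac{\ddot E_n}{2v_n}=-m_n-\sum_{k\ne n}\frac{v_k}{E_k-E_n}.
\label{rs2}
\end{equation}

\subsection{Why is there only one minimum in each interval?}

Fix $X\in I_j$ and abbreviate
$$
g=g_n\in(0,1),\qquad \bar E=\tfrac12(E_{n-1}+E_n),\qquad
R=\sqrt{2\bar E}>1,\qquad \delta=m_{n-1}-m_n .
$$
In subsection 3.6 we prove that, everywhere in $I_j$,
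\begin{equation}
\delta\ge g\,(a+R).
\label{key}
\end{equation}
We first deduce (iii) from this inequality.

Let $X$ be a stationary point of $g_n$, so that $v_{n-1}=v_n=v>0$. All the
other branches are collected in the function
$$
T(E)=\sum_{k\ne n-1,n}\frac{v_k}{E_k-E}.
$$
Subtracting eq.(\ref{rs2}) for the two branches gives
\begin{equation}
\frac{\ddot g_n}{2v}=\delta+\frac{2v}{g}-\big[T(E_n)-T(E_{n-1})\big].
\label{gdd}
\end{equation}
The bracket is nonnegative. It is the push of the other branches, and must be
bounded from above.

Put $t_k=E_k-\bar E$. By (ii), $|t_k|>1-g/2>g/2$ for all $k\ne n-1,n$.
Therefore
\begin{align}
T(E_n)-T(E_{n-1})&=\sum_{k\ne n-1,n}\frac{g\,v_k}{t_k^2-g^2/4}
\le\sum_{k\ne n-1,n}\frac{g\,v_k}{t_k^2-(1-g/2)^2}\nonumber\\
&=\frac{g}{2-g}\,\big[T(E_{n-1}+1)-T(E_n-1)\big].
\label{push}
\end{align}
The last two values of $T$ are given exactly by the sum rules (\ref{sum}):
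$$
T(E_{n-1}+1)=a-m_{n-1}+v+\frac{v}{1-g},\qquad
T(E_n-1)=-a-m_n-v-\frac{v}{1-g}.
$$
Their difference is $2a-\delta+2v(2-g)/(1-g)$. Substitution into
eqs.(\ref{push}) and (\ref{gdd}) yields
\begin{equation}
\frac{\ddot g_n}{4v}\ge\frac{\delta-ga}{2-g}+\frac vg-\frac{vg}{1-g}.
\label{gdd2}
\end{equation}

By eq.(\ref{coef}), the overlap of $\phi_{n-1}$ with $x\phi_n+\phi_n'$ is
$-v/(1-g)$. The Schwarz inequality gives
$$
\frac{v^2}{(1-g)^2}\le\int(x\phi_n+\phi_n')^2dx
=2E_n-1-2V\int_a^\infty\phi_n^2\,dx<2E_n-g=R^2 .
$$
Together with eq.(\ref{key}) this shows that $\delta-ga\ge gR>gv/(1-g)$.
Eq.(\ref{gdd2}) becomes
$$
\frac{\ddot g_n}{4v^2}>\frac{g}{(2-g)(1-g)}+\frac1g-\frac{g}{1-g}
=\frac{(1-g)(2+g)}{g(2-g)},
$$
which is eq.(\ref{main}).

The gap is below one inside $I_j$ and tends to one at both ends, by (i) and
eq.(\ref{lim}). It therefore has a minimum in $I_j$. Every stationary point in
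$I_j$ is a strict minimum, and two such points would enclose a maximum. Hence
there is only one, and (iii) follows.

\subsection{Logarithmic derivatives at the step.}

It remains to prove eq.(\ref{key}). Consider eq.(\ref{schr}) separately on the
half lines $x<a$ (sign $-$) and $x>a$ (sign $+$). Let $D_l^\pm$ and
$\chi_l^\pm$ be the levels and the normalized states with a hard wall at $a$.
For $E\ne D_l^\pm$, let $u_E^\pm$ be the decaying solution with
$u_E^\pm(a)=1$, and let $M_\pm(E)$ be its derivative at $a$. By Sturm's theorem,
the number of nodes of a decaying solution in the open half line equals the
number of wall levels below its energy. Green's formula and Parseval's identity
give
\begin{equation}
\pm\frac{M_\pm(F)-M_\pm(E)}{2(F-E)}=\int u_E^\pm u_F^\pm\,dx
=\sum_l\frac{[(\chi_l^\pm)'(a)]^2}{4(D_l^\pm-E)(D_l^\pm-F)} .
\label{pars}
\end{equation}
In particular, $M_+$ increases between its poles.

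By (\ref{count}), no level $D_l^-$ lies in $[E_{n-1},E_n]$. Thus
$$
0<(D_l^--E_{n-1})(D_l^--E_n)=(D_l^--\bar E)^2-g^2/4<(D_l^--\bar E)^2,
$$
and eq.(\ref{pars}) implies
\begin{equation}
\frac{\delta}{2g}=\int_{-\infty}^au^-_{E_{n-1}}u^-_{E_n}\,dx\ge N,\qquad
N\equiv\int_{-\infty}^au^2dx,\quad u\equiv u^-_{\bar E}.
\label{dN}
\end{equation}
This settles eq.(\ref{key}) for $a\le-R$. For $-R<a\le R/3$ we shall show that
$2N\ge a+R$. For $a>R/3$ we use the other half line.

The function $u$ solves $u''=Qu$ with $Q=x^2-R^2$. Write $m=u'(a)$ and
$K=m^2+R^2-a^2$. Integration of the derivatives of $uu'$, of $u'^2-Qu^2$ and of
$x(u'^2-Qu^2)-uu'$ over $x<a$ gives, respectively,
\begin{equation}
\begin{gathered}
\int(u'^2+x^2u^2)\,dx=R^2N+m,\qquad 2\int xu^2dx=-K,\\
4\int x^2u^2dx=2R^2N-aK+m .
\end{gathered}
\label{mo}
\end{equation}
Completing the square in $m$, we also have, for any $\lambda>0$,
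\begin{equation}
\lambda K-m\ge\lambda(R^2-a^2)-\frac1{4\lambda}.
\label{sq}
\end{equation}

\medskip\noindent
{\it The range $-R<a\le0$.} Take $\lambda=\sqrt{R^2+1}$. By eq.(\ref{mo}),
$$
0\le\int\big[u'-(x+\lambda)u\big]^2dx=2\lambda^2N-(\lambda K-m)-a-\lambda .
$$
We use eq.(\ref{sq}) and $\lambda-R=1/(\lambda+R)>1/(4\lambda)$ to get
$$
2\lambda^2N\ge(R+a)\big[\lambda(R-a)+1\big]\ge(R+a)(R^2+1).
$$
Hence $2N\ge R+a$.

\medskip\noindent
{\it The range $0<a\le R/3$.} Take $\lambda=a+2\sqrt2\,R$. By eq.(\ref{mo}),
$$
0\le\int(2x+\sqrt2\,R)^2u^2dx=4R^2N-(\lambda K-m).
$$
The product $\lambda(R-a)$ decreases with $a$ in this range. At $a=R/3$ it
equals $(2/9+4\sqrt2/3)R^2>2.1\,R^2$. Eq.(\ref{sq}) then gives
$$
4R^2N\ge2.1\,R^2(R+a)-\frac1{8\sqrt2\,R}>2R^2(R+a),
$$
because $R>1$ and $8\sqrt2>10$. Again $2N\ge R+a$.

\medskip\noindent
{\it The range $a>R/3$.} The function $\phi_n$ has a node in $x>a$, so
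$E_n>D_0^+$. On this half line $x^2\ge a^2+(x-a)^2$, whence
$D_0^+\ge V+a^2/2+3/2$. Since $g<1$,
$$
L\equiv2(E_{n-1}-V)+1>a^2 .
$$
On $x\ge a$, the function $f=x\phi_{n-1}-\phi_{n-1}'$ is the decaying solution
with the energy $E_{n-1}+1>E_n$. By Sturm's theorem and (\ref{count}) it has at
least $j$ nodes in $x>a$. On the other hand,
\begin{equation}
\big(e^{x^2/2}f\big)'=L\,e^{x^2/2}\phi_{n-1},
\label{fL}
\end{equation}
and $\phi_{n-1}$ has $j-1$ nodes there. So $f$ has at most $j$ zeros in
$x\ge a$. It follows that $f(a)\ne0$, that $f$ has exactly $j$ nodes, and that
no level $D_l^+$ lies in $[E_n,E_{n-1}+1]$.

The ratio $f/\phi_{n-1}$ is positive at large $x$ and changes sign $2j-1$
times. Hence $\alpha\equiv-f(a)/\phi_{n-1}(a)=m_{n-1}-a$ is positive. The
monotonicity of $M_+$ and eq.(\ref{fL}) give
$m_n<f'(a+0)/f(a)=-a-L/\alpha$. Therefore
$$
\delta>2a+\alpha+\frac L\alpha\ge2a+2\sqrt L>4a>g\,(a+R).
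$$
This completes the proof of eq.(\ref{key}), and with it that of (iii).

\subsection{How close do the branches come?}

In this subsection $C$ denotes constants depending only on $n$. By
(\ref{count}), in $I_j$ exactly one wall level lies between $E_{n-1}$ and
$E_n$, namely $D=D^+_{j-1}$, with the state $\chi=\chi^+_{j-1}$. It equals $E_n$
at the left end of $I_j$ and $E_{n-1}$ at the right end. (For $j=n$, both $D$
and $E_{n-1}$ tend to $V+n-\frac12$.) Choose $X\in I_j$ with $D=\bar E$.

Since $\phi_{n-1}$ and $\phi_n$ are orthogonal, the two integrals
(\ref{pars}) for $E=E_{n-1}$, $F=E_n$ add up to zero. The only negative term is
that of $D$, and it equals $-\chi'(a)^2/g^2$. By eq.(\ref{dN}),
\begin{equation}
g^2\le\chi'(a)^2/N .
\label{depth}
\end{equation}

At $X_{n,j}$ the energy $E_n>V$ is one of the first $n$ levels $D_l^-$. These
are below $2n$ for $X\le0$. For $X>0$ they are below
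$[(X+1)^2+\pi^2n^2]/2$, as is seen by confining the states to $(a-1,a)$. Hence
$X\ge\sqrt{2V}-C$ throughout $I_j$ when $V$ is large.

Put $P=1+X+R$. On $[a-1/P,a]$ we have $|u''|\le P^2|u|$. Rescaling this
interval to unit length and using the Sobolev inequality gives
$1=u(a)^2\le CPN$.

Finally, $D-V<2n$ for $a<0$, which also gives $|\chi|\le C$. Let $b=2\sqrt n$,
$\kappa=-x-b$, and take $\chi'(a)>0$. On $(a,-b)$ the function $\chi$ is
positive and convex, with $\chi''\ge\kappa^2\chi$. The ratio $q=\chi'/\chi$
starts at $+\infty$ and satisfies $(q-\kappa)'\ge1+\kappa^2-q^2$, so it stays
above $\kappa$. Integrating from $a+1$ to $-b$, we find
$$
\chi'(a)\le\chi(a+1)\le C\exp\big[-(X-b-1)^2/2\big].
$$
We insert these bounds and $R^2\le2V+2n$ into eq.(\ref{depth}). The result is
$g\le\exp(-V+C\sqrt V)$ at the chosen point, and hence also at the minimum.
This proves (iv).

\section{Magnetooptical consequences.}

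Light polarized across the edge induces transitions at fixed $X$. By
eq.(\ref{dip}), the oscillator strength of the transition $n\to k$ at the
frequency $\omega=E_k-E_n\ne1$ is
\begin{equation}
2\omega\,x_{kn}^2=\frac{2\omega\,v_kv_n}{(\omega^2-1)^2}.
\label{osc}
\end{equation}
At an abrupt edge the dispersion curves thus determine the intensities as well
as the frequencies.

At a plateau, $x\phi_n=(f_++f_-)/2$ is a combination of $\phi_{n+1}$ and
$\phi_{n-1}$. A state exactly at a plateau therefore absorbs only at the bulk
cyclotron frequency, however high the barrier is.

The gap minima, in contrast, appear below that frequency. By (ii), only
neighbouring branches contribute there. By (iii), the joint density of states
$\int\delta(\omega-g_n(X))\,dX$ of the pair $(n-1,n)$ has, in $0<\omega<1$,
exactly $n$ thresholds, some of which might coincide, and no other
singularities. Each is of the form $(\omega-\omega_j)^{-1/2}$, where
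$\omega_j$ is the minimum of $g_n$ in $I_j$. The strength (\ref{osc}) is nonzero
at each threshold. All of them are therefore present in the absorption whenever
the two levels are unequally occupied, as they are at any positive temperature.

\section{Stability.}

Let the step be replaced by any monotonic profile which rises from $0$ to $V$
within $|\xi|\le\sigma$. If the profile is continuous, property (a) shows that
no exact plateau remains, however small $\sigma$ is.

The gap minima persist. The change of the potential has $L^1$ norm at most
$2\sigma V$, so its quadratic form is bounded by $O(\sigma)$ times that of the
Hamiltonian. By analytic perturbation theory \cite{Kato}, each branch converges
as $\sigma\to0$, uniformly in a complex neighbourhood of any compact interval
of $X$. It therefore converges with all its derivatives. For the sharp step,
the stationary points with $g_n<1$ are nondegenerate by (iii). There are none
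with $g_n=1$, because exactly one of the slopes $v_{n-1}$, $v_n$ vanishes at
such a point.

Now fix $n$, $V$ and a compact interval containing the $n$ minima in its
interior. It follows that, for sufficiently small $\sigma$, the gap of the
rounded edge has exactly $n$ stationary points with $g_n\le1$ in this interval,
and that all of them are nondegenerate minima.

The estimate (\ref{push}) uses $g<1$ in an essential way. The number of
stationary points in the regions where the gap exceeds $\hbar\omega_c$ is not
determined here.

\begin{thebibliography}{99}
\bibitem{Ha} B. I. Halperin, Phys. Rev. B {\bf 25}, 2185 (1982).
\bibitem{MDS} A. H. MacDonald and P. St\v{r}eda, Phys. Rev. B {\bf 29}, 1616
(1984).
\bibitem{BR} I. Barto\v{s} and B. Rosenstein, {\it Electron Structure Near
Abrupt Edges in 2DEG under Strong Magnetic Field}, arXiv:cond-mat/9512093
(1995). The archived text breaks off in subsection 3.3.
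\bibitem{BMR} V. Bruneau, P. Miranda and G. Raikov, {\it Discrete Spectrum of
Quantum Hall Effect Hamiltonians I. Monotone Edge Potential}, J. Spectr. Theory
{\bf 1}, 237 (2011); arXiv:1008.5182.
\bibitem{HPRS} P. D. Hislop, N. Popoff, N. Raymond and M. P. Sundqvist,
{\it Band functions in the presence of magnetic steps}, arXiv:1501.02824.
\bibitem{NS} Y. Nasuda and N. Sawado, {\it Harmonic Oscillator with a Step and
its Isospectral Properties}, arXiv:2307.14251.
\bibitem{DH} M. Dauge and B. Helffer, J. Differential Equations {\bf 104}, 243
(1993).
\bibitem{RS} S. N. M. Ruijsenaars and H. Schneider, Ann. Phys. (N.Y.)
{\bf 170}, 370 (1986).
\bibitem{PY} P. Pechukas, Phys. Rev. Lett. {\bf 51}, 943 (1983); T. Yukawa,
Phys. Rev. Lett. {\bf 54}, 1883 (1985).
\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, Berlin, 1966), Chapter VII.
\bibitem{KKS} D. Kazhdan, B. Kostant and S. Sternberg, Comm. Pure Appl. Math.
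{\bf 31}, 481 (1978).
\end{thebibliography}

\end{document}
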